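\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F_p}
\newcommand{\n}{\mathfrak n}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\Lang}{\mathcal L}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Invariants of $p$-groups and wild Galois groups]{Invariants of $p$-groups and wild Galois groups in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Galois group, wild ramification, Noether's problem, generic polynomial, arithmetic circuit}
\subjclass[2020]{Primary 12F10; Secondary 11S15, 13A50, 68W30}

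\begin{abstract}
We solve Noether's problem for every $p$-subgroup of $\GL_n(\F)$ by arithmetic circuits of size $(pn)^{O(\log n)}$, constructed in time of the same order, although the group may have $p^{n(n-1)/2}$ elements. The same bound holds for generic polynomials. As an application, over an arbitrary field of characteristic $p$, a Galois $p$-group of degree $n$ is computed with $(pn)^{O(\log n)}$ field operations and polynomially many Frobenius-linear systems over the base field. This gives the Galois group of a polynomial over any henselian field of characteristic $p$, with or without defect, once the tame part of its splitting field is known.
\end{abstract}
\maketitle

\section*{Introduction}
The Newton polygons of higher order of J. Gu\`ardia, J. Montes and E. Nart extract from a polynomial $f(x)$ over a local field its irreducible factors, and the ramification index, residual degree and discriminant of the fields that they generate \cite{gmn}. No root of $f(x)$ is ever adjoined. The method has since been accelerated \cite{pw} and extended to large classes of henselian fields \cite{agn}, but it does not reach the Galois group. H. W. Lenstra had raised the problem of computing this group in \cite[Problem 3.9]{len}. For irreducible $f(x)$ the tame part of the splitting field is small, and ramification polygons give access to it \cite{gp}. The difficulty lies in the wild ramification group, a $p$-group whose order may be exponential in the degree $n$.

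The usual way around a large splitting field is due to R. Stauduhar \cite{sta}. One descends through a chain of subgroups, evaluating at each step a function of the roots that is invariant under the smaller group only. This is the basis of the current algorithms \cite{fk,sut,dor}, and everything depends on having invariants that are cheap to evaluate. C. Fieker and J. Kl\"uners construct them for many pairs of groups, but the general construction is a sum over an orbit, which may have exponentially many terms. Small arithmetic circuits are known for the rational invariants of tori \cite{bdm}; for generators of rings of invariants there are hardness results \cite{gim}.

For $p$-groups in characteristic $p$ the qualitative theory is classical. The field of invariants is rational, by H. Kuniyoshi and W. Gasch\"utz \cite{kun,gas}, and D. Saltman constructed generic extensions \cite{sal}, \cite[\S3]{ek}. These arguments solve a cohomological equation at each step of a composition series, and the expressions that they provide are bounded only in terms of the order of the group. Short formulas come from the Lang map when the group consists of the rational points of a connected unipotent group \cite{mat,cfm}. For an arbitrary $p$-group we know of no subexponential bound in the literature.

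We prove a quasi-polynomial bound for all $p$-groups. Let $U$ be the algebraic group of unitriangular matrices of size $n$, and let $H$ be any subgroup of $U(\F)$. The Theorem of the quotient (Theorem \ref{quotient}) identifies $U/H$ with an affine space by circuits of size and degree $(pn)^{O(\log n)}$. From it we deduce circuits of that size for $n$ free generators of $\F(x_1,\dots,x_n)^H$ (Theorem \ref{noether}) and for generic polynomials (Corollary \ref{generic}). The Theorem of the Galois group (Theorem \ref{galois}) then reduces the computation of a Galois $p$-group, over any field $K$ of characteristic $p$, to arithmetic in $K$ and to systems of the form $v=B\ph(v)$ over $K$, where $\ph$ is the Frobenius map. These are the systems that E. R. Berlekamp used to factorize polynomials \cite{ber}. No valuation of $K$ intervenes, so that imperfect residue fields, higher rank and defect cause no trouble.

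The proof spreads the generic $H$-extension over an auxiliary projective line, in such a way that the decomposition group at every branch point is cyclic. Cyclic extensions are explicit, thanks to the Artin--Hasse exponential, and functions on a line are determined by their polar parts. Hence, the cohomological equations can be solved by partial fractions, without summing over $H$. Gluing cyclic covers is the idea of D. Harbater's patching \cite{ha1,ha2}. Keeping the decomposition groups cyclic by means of new branch points is borrowed from the theorem of Scholz and Reichardt \cite[Ch.2]{se1}. What is new is a quantitative form of this construction, in which a whole abelian layer of the group costs only a polynomial factor. There are $O(\log n)$ layers.

The results have three limitations. The bound is not polynomial. We prove nothing in characteristic zero, or for $\ell$-groups with $\ell\ne p$. Finally, Theorem \ref{galois} counts field operations and Frobenius-linear systems; the bit cost of these depends on $K$, and it is not discussed here.

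Section 1 collects what we need about Frobenius matrices. Section 2 introduces patchings and contains the proof of the Theorem of the quotient. Section 3 is devoted to invariants and Galois groups.

\tableofcontents

\section{Frobenius matrices}
\subsection{Coordinate systems}\label{coordinates}
Let $p$ be a prime number and $\n$ a nilpotent associative $\F$-algebra of dimension $d$, given by its multiplication table. The main example is the algebra of strictly upper triangular matrices. For a commutative $\F$-algebra $S$ we consider the group $U(S):=1+\n\otimes S$. We denote by $\ph$ the map that raises the coefficients in $S$ to the $p$-th power, and by $X$ the generic element of $U$. The ring $\F[U]$ consists of the polynomials in the coordinates of $X-1$. The Lang map
$$
\Lang\colon U\longrightarrow U,\qquad \Lang(X):=X\ph(X)^{-1},
$$
is finite \'etale, and it is the quotient by the right action of $U(\F)$.

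Subgroups $H\subseteq U(\F)$ are given by generators. Their images and intersections along ideals of $\n$, the groups $\Hom(H,\F)$, and the kernels of such characters are computed in time $(pd)^{O(1)}$, by noncommutative Gaussian elimination along a flag of ideals \cite[Ch.8]{heo}.

\begin{definition}
Let $H\subseteq U(\F)$. An element $A\in U(\F[Z_1,\dots,Z_d])$ is \emph{triangular for $H$} if, in a suitable basis of $\n$, the $i$-th coordinate of $A-1$ is either $Z_i$ or $Z_i-Z_i^p$, plus a polynomial in $Z_1,\dots,Z_{i-1}$, and the first case occurs exactly $\log_p|H|$ times.

A \emph{coordinate system} for $H$ is a pair $(z,A)$, with $A$ triangular for $H$ and $z=(z_1,\dots,z_d)\in\F[U]^d$, such that
$$
z(1)=0,\qquad A(z(X))=\Lang(X),\qquad \F[U]^H=\F[z_1,\dots,z_d].
$$
\end{definition}

Since $H$ acts freely, $z\colon U\to\mathbb A^d$ is then an $H$-torsor.

A \emph{circuit} is a straight-line program with additions, multiplications and constants in $\F$. A list of polynomials has \emph{complexity} at most $Q$ if their degrees are at most $Q$ and they are computed by a circuit of size at most $Q$. All our complexity bounds are constructive: the circuit is produced by a deterministic algorithm whose running time satisfies a bound of the same form.

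We shall use V. Strassen's \emph{graded computation} \cite{str}. One fixes a degree $Q$, keeps one gate for each homogeneous component of degree at most $Q$, and discards the other components. A ring operation then costs $O(Q^2)$ gates, and a result that is known to have degree at most $Q$ is obtained exactly.

\subsection{Monodromy}
A \emph{pointed domain} is a domain $S$ of characteristic $p$ with a prime ideal $S^+$. Morphisms must map $S^+$ into $(S')^+$. A polynomial ring is always pointed by the ideal generated by its variables. We write $U^+(S):=1+\n\otimes S^+$, and $D^+:=S^+D$ for a free $S$-module $D$.

Let $\pi(S)$ be the quotient of $\pi_1(\Spec S)$ by the closed normal subgroup generated by the image of $\pi_1(\Spec S/S^+)$. It classifies the finite \'etale covers of $\Spec S$ that split completely over $S/S^+$; the corresponding $\pi(S)$-set is the set of sections over $S/S^+$. A morphism $S\to S'$ induces a homomorphism $\pi(S')\to\pi(S)$, with no ambiguity by conjugation.

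For $A\in U^+(S)$, the equation $X=A\ph(X)$ defines such a cover $Y_A$. It is a $U(\F)$-torsor, with the distinguished section $X=1$ over $S/S^+$. We denote by $X_A$ the corresponding solution, with coefficients in the universal cover, and we define the \emph{monodromy} of $A$ by
$$
\rho_A\colon\pi(S)\longrightarrow U(\F),\qquad \sigma(X_A)=X_A\,\rho_A(\sigma).
$$
We say that $A$ has \emph{monodromy in $H$} if the image of $\rho_A$ lies in $H$. This property is preserved by morphisms. It is also preserved by the substitution $A\mapsto CA\ph(C)^{-1}$, with $C\in U^+(S)$, which replaces $X_A$ by $CX_A$.

Let $E(T)=1+T+\cdots\in\F[[T]]$ be the Artin--Hasse exponential. For $g\in U(\F)$ we denote by $\nu(g)\in\n$ the element such that $E(\nu(g))=g$, obtained by inverting the series $E(T)-1$.

\begin{lemma}\label{cyclic}
For $g\in U(\F)$ and $f\in S^+$, the element $E(f\nu(g))$ has monodromy in the cyclic group generated by $g$.
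\end{lemma}

\begin{proof}
The map $\epsilon(w):=\prod_iE(w_i\nu(g)^{p^i})$ is a homomorphism from the additive group of Witt vectors of sufficiently large finite length to $U$ \cite[Ch.V,\S16]{se2}. It commutes with $\ph$, and $\epsilon(1)=g$. If $w$ is the distinguished solution of $w-\ph(w)=(f,0,\dots,0)$, then $\epsilon(w)$ is the distinguished solution for $E(f\nu(g))$. The conjugates of $w$ differ from $w$ by integers.
\end{proof}

\begin{lemma}\label{criterion}
Let $A\in U^+(\F[Z_1,\dots,Z_d])$ be triangular for $H$, with monodromy in $H$. If $z\in\F[U]^d$ satisfies $z(1)=0$ and $A(z(X))=\Lang(X)$, then $(z,A)$ is a coordinate system for $H$.
\end{lemma}

\begin{proof}
By triangularity, $A\colon\mathbb A^d\to U$ is finite \'etale of degree $p^d/|H|$. Let $Y\subseteq Y_A$ be the $H$-torsor over $\mathbb A^d$ that contains the distinguished point $(Z,X)=(0,1)$. The map $Y\to U$, $(Z,X)\mapsto A(Z)=\Lang(X)$, is finite \'etale of degree $p^d$, and so is $\Lang$. Hence, the $H$-equivariant projection $(Z,X)\mapsto X$ is an isomorphism $Y\to U$. The map $X\mapsto(z(X),X)$ takes values in $Y$, because $U$ is connected and $z(1)=0$. Thus, it is the inverse isomorphism, and $z$ is the quotient by $H$.
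\end{proof}

\subsection{Lifting along an ideal of square zero}\label{square}
Let $M$ be a two-sided ideal of $\n$ with $M^2=0$. A bar will denote reduction modulo $M$. Let $H\subseteq U(\F)$ and
$$
N:=\{m\in M\mid 1+m\in H\}.
$$
This subspace is stable under conjugation by $\bar H$. Choose a complete flag $M=M_1\supset M_2\supset\cdots$ with $\n M_i+M_i\n\subseteq M_{i+1}$. Choose $m_i\in M_i\setminus M_{i+1}$, belonging to $N$ whenever this is possible, and let $I$ be the set of indices for which it is possible. The $m_i$ with $i\in I$ are a basis of $N$.

Fix $\bar A\in\bar U^+(S)$ with monodromy in $\bar H$, and write $\bar X:=X_{\bar A}$. We consider
$$
D:=M\otimes S,\qquad \Phi\colon D\longrightarrow D,\quad \Phi(a):=\bar A\ph(a)\bar A^{-1}.
$$
The elements $\bar Xm\bar X^{-1}$, with $m\in M$, are the fixed points of $\Phi$ over the universal cover. Let $\Gamma$ be the matrix of $m\mapsto\bar Xm\bar X^{-1}$ in the basis $(m_i)$; it is lower unitriangular. Let $\Gamma_I$ consist of its columns with index in $I$, and let $\Gamma_{II}$ be the principal submatrix with indices in $I$. The matrix
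\begin{equation}\label{echelon}
\Gamma_I\,\Gamma_{II}^{-1}
\end{equation}
does not change when $\bar X$ is multiplied on the right by an element of $\bar H$. Therefore, it has coefficients in $S$. We denote its columns by $v_i\in D$, $i\in I$, and we put $v_i:=m_i$ for $i\notin I$.

The basis $(v_i)$ of $D$ differs from $(m_i)$ by a lower unitriangular matrix. The submodule $D_N:=\bigoplus_{i\in I}Sv_i$ is spanned by $\bar XN\bar X^{-1}$ over the universal cover, so that it is stable under $\Phi$. Unless otherwise stated, coordinates in $D$ refer to the basis $(v_i)$. We have
\begin{equation}\label{Phi}
\Phi(a)_i=a_i^p+\sum_{l<i}\Phi_{il}\,a_l^p,\qquad \Phi_{il}\in S.
\end{equation}
All these objects commute with morphisms of pointed domains.

\begin{proposition}\label{lifts}
There exists a lift $A\in U^+(S)$ of $\bar A$ with monodromy in $H$. If $A$ is such a lift and $a\in D^+$, then $(1+a)A$ has monodromy in $H$ if and only if $a\in D_N^++(1-\Phi)D^+$.
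\end{proposition}

\begin{proof}
Let $A\in U^+(S)$ be an arbitrary lift. For $a\in D^+$, let $x$ be the solution of $(1-\Phi)x=a$ that vanishes at the distinguished point, and define $c_a(\sigma)\in M$ by $\sigma x-x=\bar Xc_a(\sigma)\bar X^{-1}$. Then $X_{(1+a)A}=(1+x)X_A$, so that
$$
\rho_{(1+a)A}(\sigma)=(1+c_a(\sigma))\rho_A(\sigma).
$$
Write $\rho_A(\sigma)=(1+\gamma(\sigma))h_\sigma$, with $h_\sigma\in H$ and $\gamma(\sigma)\in M$. Modulo $N$, both $\gamma$ and $c_a$ are well-defined $1$-cocycles for the action by conjugation through $\rho_{\bar A}$. The element $(1+a)A$ has monodromy in $H$ if and only if $c_a+\gamma=0$ modulo $N$. Thus, with $D':=D/D_N$, it suffices to show that $a\mapsto c_a$ induces an isomorphism
$$
(D')^+/(1-\Phi)(D')^+\longrightarrow Z^1(\pi(S),M/N).
$$

If $c_a$ vanishes modulo $N$, the class of $x$ is defined over $S$ and it lies in $(D')^+$. This proves injectivity. A cocycle defines a torsor under the \'etale sheaf $\ker(1-\Phi)$ of $D'$, together with a section over $S/S^+$. The map $1-\Phi$ is surjective in the \'etale topology, by (\ref{Phi}), and $H^1(\Spec S,D')=0$. Hence, the torsor has an equation $(1-\Phi)x=a$ with $a\in D'$. After translating $x$ by a lift of the section, the section is $x=0$ and $a\in(D')^+$. This proves surjectivity.
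\end{proof}

\section{Patchings}
Throughout this section we fix an integer $r\ge2$, and all algebras $\n$ have dimension at most $r$. The implied constants are absolute.

\subsection{The size of a series}
Let $P_0$ be the place $s=0$ of $\F(s)$, and let $P_1,\dots,P_r$ be other finite places, pairwise different and of a common degree $O(\log r)$. Let $\mathcal O\subseteq\F(s)$ be the ring of functions with no poles outside $P_0,\dots,P_r$; in particular, they are regular at $s=\infty$. We write $k_j((t))$ for the completion of $\F(s)$ at $P_j$.

Let $\Lambda$ be a polynomial ring over $\F$ in variables $Z_i$ with positive integer weights; $\deg$ will denote the weighted degree. Let $\la$ be a positive integer. For a Laurent series $y=\sum_my_mt^m$ with coefficients in $\Lambda\otimes k_j$, put
$$
w_0(y):=-\ord_t(y),\qquad w_\la(y):=\sup_m\,(\deg y_m-\la m).
$$

\begin{definition}
The \emph{size} of $y$ is $\|y\|:=\max\{0,\,w_0(y),\,w_\la(y)/2\la\}$.
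\end{definition}

Thus, $\|y\|\le\sigma$ means that the Newton diagram of $y$, formed by the points $(m,\deg y_m)$, lies in the region
$$
m\ge-\sigma,\qquad \deg y_m\le\la(m+2\sigma).
$$
In particular, the size does not increase when $\la$ increases. The series of finite size form a domain $R_j$, on which $-w_0$ and $-w_\la$ are valuations. Hence,
\begin{equation}\label{rules}
\|y+y'\|\le\max\{\|y\|,\|y'\|\},\qquad\|yy'\|\le\|y\|+\|y'\|,\qquad\|y^p\|=p\|y\|.
\end{equation}
From $p\|y\|\le\max\{\|y\|,\|y-y^p\|\}$ we deduce
\begin{equation}\label{AS}
\|y^p\|\le\|y-y^p\|,\qquad\mbox{for all }y\in R_j.
\end{equation}

The ring $R:=\Lambda\otimes\mathcal O$ embeds in every $R_j$, and we define the size of $a\in R$ to be the maximum of the sizes of its expansions. The size of a vector is the maximum of the sizes of its coordinates. The rings $R$ and $R_j$ are pointed by the kernel of the substitution $Z=0$.

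\begin{lemma}\label{ML}
Let $\eta_j\in R_j^+$, $0\le j\le r$, be series of size at most $\sigma$.
\begin{enumerate}
\item There is a unique $a\in R^+$ that has the polar part of $\eta_j$ at every $P_j$, and the constant term of $\eta_0$ at $P_0$. It satisfies $\|a\|\le\sigma$ and $\deg a\le2\la\sigma$.
\item Let $1\le j_0\le r$, let $\tau$ be a positive integer, and let $b\in\Lambda^+$ have size at most $\sigma$. There is $a\in R^+$, with $\|a\|\le\sigma+r\tau$, such that
$$
a(\infty)=b,\qquad a\equiv\eta_j\pmod{t^\tau},\quad\mbox{for all }j\ne j_0.
$$
\end{enumerate}
In both cases, $a$ is an $\F$-linear function of the prescribed coefficients.
\end{lemma}

\begin{proof}
Existence and uniqueness in item 1 follow from the decomposition into partial fractions, tensored with $\Lambda$. The prescribed coefficients have degree at most $2\la\sigma$; hence, so have $a$ and all coefficients of its expansions. This is the required bound for $m\ge0$, and for $m<0$ the coefficients are those of $\eta_j$.

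The divisor $r\tau P_{j_0}-\tau\sum_{j\ne j_0}P_j-\infty$ has degree at least $-1$. By Riemann--Roch, the interpolation problem of item 2 has an $\F$-linear solution with a pole of order at most $r\tau$ at $P_{j_0}$. Its degree is at most $\la(\tau+2\sigma)$, and this is at most $\la(m+2\sigma+2r\tau)$ for all $m\ge-r\tau$. The polar parts at the other places are those of the $\eta_j$.
\end{proof}

Applied to the expansions of a given function, item 1 shows that $\deg a\le2\la\|a\|$ for all $a\in R$.

\subsection{Patchings and the Theorem of the quotient}
\begin{definition}\label{patching}
Let $\n$ have dimension $d\le r$, and let $H\subseteq U(\F)$. A \emph{patching} for $H$ consists of a weighted polynomial ring $\Lambda=\F[Z_1,\dots,Z_d]$, a positive integer $\la$ called the slope, and elements
$$
B\in U^+(R),\qquad z\in\F[U]^d,\qquad g_j\in H,\quad f_j\in R_j^+,\quad C_j\in U^+(R_j),\quad 0\le j\le r,
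$$
with the following properties:
\begin{enumerate}
\item $B$ has monodromy in $H$.
\item $B=C_j\,E(f_j\nu(g_j))\,\ph(C_j)^{-1}$ in $U(R_j)$, for all $j$.
\item At least $r-d$ of the indices $j\ge1$ are marked as \emph{free}, and they have $f_j=0$.
\item $A:=B(\infty)$ is triangular for $H$. Moreover, $z(1)=0$, $A(z(X))=\Lang(X)$, and the degree of each $z_i$ is at most the weight of $Z_i$.
\end{enumerate}
The patching has \emph{size at most $\kappa$}, where $\kappa\ge1$, if $B$ and all $f_j$, $C_j$ do.
\end{definition}

By Lemma \ref{criterion}, the pair $(z,A)$ is a coordinate system for $H$. The other data serve to carry on the induction.

\begin{theorem}[Theorem of the lifting]\label{lifting}
Let $M$ be an ideal of square zero of $\n$, and let $H\subseteq U(\F)$. Any patching for $\bar H$ of slope $\la$ and size at most $\kappa$ can be extended to a patching for $H$ of slope at most $(pr)^{O(1)}\la$ and size at most $(pr)^{O(1)}\kappa$. The new ring $\Lambda$ is obtained by adjoining variables of weight at most $(pr)^{O(1)}\la\kappa$, and the new $B$ reduces modulo $M$ to the old one.
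\end{theorem}

\begin{theorem}[Theorem of the quotient]\label{quotient}
Let $\n$ have dimension $d$, and suppose that $\n^c=0$, with $c\ge2$. Then every subgroup $H\subseteq U(\F)$ has a coordinate system of complexity $(pd)^{O(\log c)}$.
\end{theorem}

For unitriangular matrices of size $n$, the bound is $(pn)^{O(\log n)}$.

\subsection{Proof of the Theorem of the lifting}
We denote by $\bar B,\bar z,\bar g_j,f_j,\bar C_j$ the data of the given patching, and by $\Lambda,R,R_j$ its rings. We call an element \emph{small} if its size is at most $(pr)^{O(1)}\kappa$. The word will be applied a bounded number of times in succession; the inductions over a basis of $M$ are estimated explicitly.\medskip

\noindent{\bf Step 1. The linear equations.} Apply section \ref{square} to $\bar B\in\bar U^+(R)$, and put $D_j:=D\otimes_RR_j$. We claim that the $v_i$ have small coordinates in the basis $(m_i)$. Let $w$ be one of the functions $w_0,w_\la$ on $R_j$, and extend $-w$ to a valuation of an algebraic closure of the fraction field. On elements of $\bar U$, let $w$ denote the maximum of $0$ and the values of the coordinates. From $\ph(\bar X)=\bar B^{-1}\bar X$ we get
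$$
p\,w(\bar X)\le w(\bar B^{-1})+w(\bar X),
$$
so that $w(\bar X)\le w(\bar B^{-1})\le r\,w(\bar B)$. The entries of (\ref{echelon}) are polynomials of degree $r^{O(1)}$ in the coordinates of $\bar X$, and the claim follows. By (\ref{rules}), the inverse change of basis and the coefficients $\Phi_{il}$ are small too.

Lift $\bar B$ and $\bar C_j$ to $\tilde B$ and $\tilde C_j$ by an $\F$-linear section of $\n\to\bar\n$, and lift $\bar g_j$ to $g_j\in H$. The equality
\begin{equation}\label{defect}
\tilde B=(1+\delta_j)\,\tilde C_j\,E(f_j\nu(g_j))\,\ph(\tilde C_j)^{-1}
\end{equation}
defines small elements $\delta_j\in D_j^+$. Since $M^2=0$, for $a\in D^+$ and $c_j\in D_j^+$, the elements $(1+a)\tilde B$ and $(1+c_j)\tilde C_j$ satisfy item 2 of Definition \ref{patching} if and only if
\begin{equation}\label{linear}
a+\delta_j=(1-\Phi)c_j.
\end{equation}

\noindent{\bf Step 2. Solution modulo $D_N$.} By Proposition \ref{lifts} over $R$, there is $a\in D^+$ such that $(1+a)\tilde B$ has monodromy in $H$. By Lemma \ref{cyclic}, the factor that follows $1+\delta_j$ in (\ref{defect}) has monodromy in $H$ as well. Thus, Proposition \ref{lifts} over $R_j$ provides $c_j\in D_j^+$ such that (\ref{linear}) holds modulo $D_N$. So far we know only that these elements have finite size. We now normalize them, and this will both determine and bound them.

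By Lemma \ref{ML}, there is $y\in D^+$ whose coordinates have the polar parts of those of the $c_j$, and the constant terms of those of $c_0$. Replace $a$ by $a-(1-\Phi)y$ and $c_j$ by $c_j-y$. Then replace by zero the coordinates of $a$ and $c_j$ with index in $I$. The congruences are preserved, and $(1+a)\tilde B$ still has monodromy in $H$. For $i\notin I$ the congruences read
\begin{equation}\label{recursion}
a_i+\eta_{j,i}=c_{j,i}-c_{j,i}^p,\qquad \eta_{j,i}:=\delta_{j,i}+\sum_{l<i}\Phi_{il}\,c_{j,l}^p.
\end{equation}
The series $c_{j,i}-c_{j,i}^p$ has no pole, and for $j=0$ it has no constant term. Therefore, $a_i$ is the function attached to the series $-\eta_{j,i}$ by item 1 of Lemma \ref{ML}, and
\begin{equation}\label{sum1}
c_{j,i}=\sum_{k\ge0}(a_i+\eta_{j,i})^{p^k},
\end{equation}
where the sum converges as a power series in $Z$.

Let $\sigma_i:=\max_j\|\eta_{j,i}\|$. By Lemma \ref{ML} and (\ref{AS}), we have $\|a_i\|\le\sigma_i$ and $\|c_{j,i}^p\|\le\sigma_i$. Hence,
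$$
\sigma_i\le\max_j\|\delta_j\|+\max_l\|\Phi_{il}\|+\max_{l<i,\ l\notin I}\sigma_l,
$$
where an empty maximum is zero. The growth is additive, so that $a$ and the $c_j$ are small. The remaining errors
$$
\varepsilon_j:=a+\delta_j-(1-\Phi)c_j
$$
are small, and they lie in $(D_N\otimes R_j)^+$.\medskip

\noindent{\bf Step 3. The new variables.} Adjoin to $\Lambda$ one variable $Z'_i$ for each $m_i$, and denote the resulting rings by $\Lambda',R',R'_j$. Let $A^0\in U^+(\Lambda)$ be the value of $(1+a)\tilde B$ at $s=\infty$, and define
$$
y':=\sum_{i\notin I}Z'_im_i,\qquad A:=\Big(1+\sum_{i\in I}Z'_iv_i+(1-\Phi)y'\Big)\Big|_{s=\infty}\cdot A^0.
$$
The $m_i$-coordinate of the first factor is $Z'_i$ or $Z'_i-(Z'_i)^p$, according to whether $i\in I$ or not, plus a polynomial in the previous variables. Right multiplication by $A^0$ is unitriangular on $M$. Since $|H|=p^{|I|}|\bar H|$, we see that $A$ is triangular for $H$.

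Consider the morphism $R\to\F[U]$ given by $s=\infty$, $Z=\bar z(\bar X)$. The elements $A^0(\bar z)$ and $\Lang(X)$ are lifts of $\Lang(\bar X)$ with monodromy in $H$; in fact, the second one has trivial monodromy. Write $\Lang(X)=(1+u)A^0(\bar z)$. By Proposition \ref{lifts}, there are $z'_i\in\F[U]^+$ such that
$$
u=\sum_{i\in I}z'_iv_i+(1-\Phi)\sum_{i\notin I}z'_im_i.
$$
Thus, $z:=(\bar z,z')$ satisfies $A(z(X))=\Lang(X)$. Explicitly,
\begin{equation}\label{zprime}
u_i+\sum_{l<i,\ l\notin I}\Phi_{il}\,(z'_l)^p=\begin{cases}z'_i,&\mbox{ if }i\in I,\\ z'_i-(z'_i)^p,&\mbox{ if }i\notin I.\end{cases}
\end{equation}
The substitution $Z=\bar z$ does not increase degrees. Hence, the $u_i$ and the images of the $\Phi_{il}$ have degree at most $(pr)^{O(1)}\la\kappa$. Since $\deg(z'_i)^p=\deg(z'_i-(z'_i)^p)$, the degrees in (\ref{zprime}) grow additively. Therefore, all $z'_i$ have degree at most an integer $\omega=(pr)^{O(1)}\la\kappa$. We give the weight $\omega$ to the new variables, so that they are small.\medskip

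\noindent{\bf Step 4. The new branch points.} Choose a different free index $j(i)$ for each $i\in I$; these indices cease to be free. For $j=j(i)$ we have $\bar B=\bar C_j\ph(\bar C_j)^{-1}$, so that $\bar C_j$ is the distinguished solution over $R_j$. Hence,
$$
\xi_i:=\bar C_jm_i\bar C_j^{-1}=v_i+\sum_{l\in I,\ l>i}\xi_{i,l}\,v_l
$$
is a small element of $D_N\otimes R_j$. We redefine $g_j:=1+m_i$, and we allow $f_j$ to be nonzero, without changing $\delta_j$. Then $E(f_j\nu(g_j))=1+f_jm_i$, and the effect on (\ref{linear}) is to add $f_j\xi_i$ to its right-hand side.

Fix a positive integer $\beta=(pr)^{O(1)}\kappa$ that bounds the sizes of all $\Phi_{il}$, $\varepsilon_j$, $\xi_i$ and $Z'_i$. We construct $b=\sum_{i\in I}b_iv_i$, with $b_i\in(R')^+$ and $b_i(\infty)=Z'_i$, and series $f_{j(i)}$, such that the elements
$$
\varepsilon'_j:=\begin{cases}\varepsilon_j+b-f_j\xi_i,&\mbox{ if }j=j(i)\mbox{ for some }i\in I,\\ \varepsilon_j+b,&\mbox{ otherwise},\end{cases}
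$$
have all their coordinates divisible by $t^{2\beta}$.

We proceed by increasing $i\in I$. At a place $j\ne j(i)$, the $i$-th coordinate of $\varepsilon'_j$ is $b_i$ plus a known series, because $\xi_l$ has no $i$-th coordinate for $l>i$. Item 2 of Lemma \ref{ML}, with $j_0=j(i)$ and $\tau=2\beta$, provides $b_i$. We then put $f_{j(i)}:=\varepsilon_{j(i),i}+b_i$. Each stage increases the bound on the sizes by at most $\beta+2r\beta$. Thus, $b$, the $f_{j(i)}$ and the $\varepsilon'_j$ have size at most $\mu\beta$, for an integer $\mu=O(r^2)$.\medskip

\noindent{\bf Step 5. The new slope.} Let $\la':=(2\mu+3)\la$ and $\gamma:=(\la+\la')\beta$. The coefficients $\Phi_{il}$ have order at least $-\beta$, and
$$
w_{\la'}(\Phi_{il})\le2\la\beta+(\la'-\la)\beta=\gamma.
$$
The coordinates of $\varepsilon'_j$ have order at least $2\beta$, and
$$
w_{\la'}(\varepsilon'_{j,i})\le2\la\mu\beta-2(\la'-\la)\beta=-\gamma.
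$$
Suppose that the coordinates of a vector have order at least $o\ge2\beta$ and $w_{\la'}\le-\gamma$. By (\ref{Phi}), those of its image under $\Phi$ have order at least $po-\beta\ge o+\beta$, and $w_{\la'}\le\gamma-p\gamma\le-\gamma$. Therefore,
\begin{equation}\label{sum2}
c'_j:=\sum_{k\ge0}\Phi^k(\varepsilon'_j)
\end{equation}
converges, it has size zero for the slope $\la'$, and $(1-\Phi)c'_j=\varepsilon'_j$. We take $\la'$ as the new slope, and we define
$$
B:=(1+a+(1-\Phi)y'+b)\,\tilde B,\qquad C_j:=(1+c_j+y'+c'_j)\,\tilde C_j.
$$
By Step 2 and Proposition \ref{lifts}, $B$ has monodromy in $H$. The equations (\ref{linear}), modified as in Step 4, now hold exactly, and $B(\infty)=A$. We have used $|I|\le\dim M$ free indices. All sizes are small, because they do not increase when $\la$ is replaced by $\la'$. This ends the proof of Theorem \ref{lifting}.\hfill{$\Box$}

\subsection{Proof of the Theorem of the quotient}\label{cost}
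Take $r=\max\{d,2\}$. The zero algebra has a patching with $\Lambda=\F$ and $\la=\kappa=1$. The kernel of $\n/\n^{2k}\to\n/\n^k$ has square zero. Hence, $\lceil\log_2c\rceil$ applications of the Theorem of the lifting produce a patching for $H$, and so a coordinate system. All slopes, weights and sizes that occur are bounded by some $Q=(pd)^{O(\log c)}$. In particular, $z$ and $A$ have degree at most $2Q^2$.

It remains to turn the construction into a circuit. The integers $\beta,\omega,\mu$ are fixed in advance from the estimates, so that no polynomial has to be tested for zero. We represent the elements of $\Lambda$ by graded computation up to a degree $Q_1$. We represent the elements of $R$ by their partial fractions, and those of $R_j$ by their coefficients of index less than a precision $Q_2$.

The whole construction consists of $(pd)^{O(1)}$ ring operations and applications of explicit $\F$-linear maps (expansion at a place, evaluation at $\infty$, and Lemma \ref{ML}), together with $d^{O(1)}$ instances of three limit processes. These are the sums (\ref{sum1}) and (\ref{sum2}), and the product
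$$
\bar X=\bar B\,\ph(\bar B)\,\ph^2(\bar B)\cdots,
$$
which is needed in (\ref{echelon}). In each case, the $k$-th term affects only the components of degree at least $p^k$ in $Z$, so that $O(\log Q_1)$ terms suffice. The truncated product is a rational function of $s$ with poles of order at most $pQQ_1$.

The two sums lose no $t$-adic precision, by (\ref{recursion}) and the estimates of Step 5. Every other multiplication of series loses at most $Q$ digits. Thus, some $Q_2=(pd)^{O(1)}Q$ guarantees that all coefficients used in Lemma \ref{ML} are correct. In an element of size at most $Q$, the coefficients of index less than $Q_2$ have degree at most $Q_1:=Q(Q_2+2Q)$; hence, they are obtained exactly. In this way we get a single circuit of size $Q^{O(1)}$ for the data of all stages, and in particular for $A$.

Finally, at each stage we run this circuit on $\bar z$, by graded computation in $\F[U]$, and we solve (\ref{zprime}) by a truncated sum as in (\ref{sum1}). The homogeneous components of $\bar z$ are already available from the previous stage, so that each stage adds $Q^{O(1)}$ gates. This gives the circuit for $z$.\hfill{$\Box$}

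\section{Invariants and Galois groups}
In this section $n\ge2$, and $U_n$ is the group of upper unitriangular matrices of size $n$. All groups $U$ are of the form $U_k$ or $U_k\times U_l$, with $k,l\le n$. We say that a complexity is \emph{quasi-polynomial} if it is at most $(pn)^{O(\log n)}$. All coordinate systems are supposed to have quasi-polynomial complexity.

\subsection{Invariants and covariants}
\begin{lemma}\label{rewrite}
Let $(z,A)$ be a coordinate system for $H$. Let $F(X,y)$ be an $H$-invariant polynomial of quasi-polynomial complexity, where $y$ is a list of auxiliary variables. Then $F(X,y)=\tilde F(z(X),y)$, with $\tilde F$ of quasi-polynomial complexity.
\end{lemma}

\begin{proof}
The polynomial $\tilde F$ exists by the definition of a coordinate system. Extend the valuation $-\deg$ of $\F(Z)$, for the ordinary degree, to $\F(X)$. From $\ph(X)=A^{-1}X$ we get $\deg X\le\deg A^{-1}$, so that $\tilde F$ has quasi-polynomial degree. The formal inverse of $z$ at the origin satisfies $X=A\ph(X)$; hence, it is $A\ph(A)\ph^2(A)\cdots$. We substitute this product in $F$ by graded computation.
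\end{proof}

The next lemma provides the relative invariants that are needed in Stauduhar's method.

\begin{lemma}\label{additive}
For any $\chi\in\Hom(H,\F)$ there is $F\in\F[U]$, of quasi-polynomial complexity, such that $F(Xh)=F(X)+\chi(h)$ for all $h\in H$.
\end{lemma}

\begin{proof}
We may assume that $\chi(h)=1$ for some $h\in H$. Let $(z,A)$ be a coordinate system for $\ker\chi$. Since $z(h)\ne z(1)=0$, there is a first index $i$ with $z_i(h)\ne0$. We have $A(z(Xh))=A(z(X))$. By triangularity, if $z_1,\dots,z_{l-1}$ are invariant under $h$, then $z_l(Xh)-z_l(X)$ is a constant in $\F$, necessarily equal to $z_l(h)$. By induction this applies to all $l\le i$, and we can take $F=z_i/z_i(h)$.
\end{proof}

We obtain also an effective form of Hilbert's Theorem 90.

\begin{proposition}\label{ninety}
Let $H\subseteq U_k(\F)$, and let $\rho\colon H\to U_l(\F)$ be a homomorphism. There is a polynomial map $X'\colon U_k\to U_l$, of quasi-polynomial complexity, such that $X'(Xh)=X'(X)\rho(h)$ for all $h\in H$.
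\end{proposition}

\begin{proof}
With $r=n^2$, construct a patching for $H$, and let $(z,A)$ be its coordinate system. By $O(\log n)$ further applications of the Theorem of the lifting, extend it to a patching for the graph of $\rho$ in $U_k\times U_l$. The analysis of section \ref{cost} applies without change. The new value at infinity has the form $(A(Z),A'(Z,Z'))$.

The pair $(A(Z),A'(Z,0))$ has monodromy in the graph, so that the monodromy of $A'(Z,0)$ is $\rho\circ\rho_A$. By the proof of Lemma \ref{criterion}, $\rho_A$ is the monodromy of the torsor $z$ with base point $1$. Hence, the distinguished solution $X'$ for $A'(Z,0)$ is defined over $\F[U_k]$ and it transforms by $\rho$. It satisfies $X'=A'(z,0)\ph(X')$ and $X'(1)=1$. As in Lemma \ref{rewrite}, this equation bounds its degree and computes it as a truncated product.
\end{proof}

\subsection{Noether's problem and generic polynomials}
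\begin{theorem}[Theorem of the invariants]\label{noether}
Let $G\subseteq\GL_n(\F)$ be a $p$-group. In time $(pn)^{O(\log n)}$ one can construct a circuit with divisions that computes rational functions $y_1,\dots,y_n$ such that
$$
\F(x_1,\dots,x_n)^G=\F(y_1,\dots,y_n).
$$
\end{theorem}

\begin{proof}
After a linear change of variables, $G\subseteq U_n(\F)$ acts on the row vector $x$ by $x\mapsto xg$. The Moore matrix, with rows $x,\ph(x),\dots,\ph^{n-1}(x)$, has nonzero leading principal minors. Thus, it is uniquely the product of a lower triangular matrix and a matrix $X(x)\in U_n$. We have $X(xg)=X(x)g$, and the leading block $X_k$ of size $k$ of $X(x)$ depends only on $x_1,\dots,x_k$. Gaussian elimination computes it with $(pn)^{O(1)}$ operations.

Put $y_1:=x_1$, and fix $k\ge2$. Let $V_k$ be the $\F$-span of $x_1,\dots,x_k$. The elements of $G$ that act trivially on $V_{k-1}$ translate $x_k$ by the elements of a $G$-stable subspace $N_k\subseteq V_{k-1}$. The additive polynomial $\psi(T):=\prod_{v\in N_k}(T-v)$ has $G$-invariant coefficients. It is evaluated with $(pn)^{O(1)}$ operations, because adjoining a vector $v$ to a subspace replaces $\psi$ by $\psi^p-\psi(v)^{p-1}\psi$.

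The space $\psi(V_k)\simeq V_k/N_k$ is a representation $\rho$ of the image $G_{k-1}\subseteq U_{k-1}(\F)$ of $G$. Choose a basis $w=(w_1,\dots,w_l)$ in which $\rho$ is unitriangular, with $w_l=\psi(x_k)$ and the other elements in $\psi(V_{k-1})$. Then $w(xg)=w(x)\rho(g)$. Let $X'$ be given by Proposition \ref{ninety} for $G_{k-1}$ and $\rho$. The row $w\,X'(X_{k-1})^{-1}$ is $G$-invariant, and we define $y_k$ to be its last entry. It has the form
$$
y_k=\psi(x_k)+\mbox{a rational function of }x_1,\dots,x_{k-1}.
$$
Therefore, $\F(x)$ has degree at most $\prod_k|N_k|=|G|$ over $\F(y_1,\dots,y_n)$, and this field is the whole field of invariants.
\end{proof}

\begin{corollary}\label{generic}
Let $G\subseteq S_n$ be a $p$-group. There is a monic polynomial of degree $n$, with coefficients of quasi-polynomial complexity in $n(n+1)/2$ parameters over $\F$, that has Galois group $G$ and the following property. Over an infinite field $K$ of characteristic $p$, every \'etale algebra of degree $n$ whose Galois group is conjugate to a subgroup of $G$ is defined by one of its specializations.
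\end{corollary}

\begin{proof}
Choose a basis of the permutation representation in which $G\subseteq U_n(\F)$, and let $q_1,\dots,q_n\in\F^n$ be the vectors permuted by $G$. For a row $y$ of $n$ variables, the product $\prod_i(T-yXq_i)$ is $G$-invariant. We rewrite it in terms of $z$ and $y$ by Lemma \ref{rewrite}. Its roots are distinct and they are permuted as the $q_i$, so that its Galois group is $G$.

An \'etale algebra as in the statement is given by $\rho\colon\Gal(K^{\rm sep}/K)\to G$. Since $H^1(K,U_n)$ is trivial, there is $X\in U_n(K^{\rm sep})$ with $\sigma(X)=X\rho(\sigma)$. Then $z(X)$ is defined over $K$, and it suffices to choose $y\in K^n$ such that the $yXq_i$ are distinct.
\end{proof}

\subsection{Theorem of the Galois group}
Let $K$ be a field of characteristic $p$. To \emph{solve a Frobenius system} of size $k$ over $K$ means to find an $\F$-basis of the finite space
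$$
\{v\in K^k\mid v=B\ph(v)\},
$$
for a given square matrix $B$ over $K$. Some such operation is unavoidable: the Galois group of $x^p-x-a$ already determines the number of solutions of a system of size two. Tests of equality count as operations in $K$.

\begin{theorem}[Theorem of the Galois group]\label{galois}
Let $K$ be any field of characteristic $p$, and let $f(x)\in K[x]$ be separable of degree $n$. Let $T/K$ be a Galois extension of degree $m$, given by its multiplication table and its automorphisms, such that $\Gal(f/T)$ is a $p$-group.

Then generators of $\Gal(f/T)\subseteq\Gal(f/K)\subseteq S_n$, for some numbering of the roots, can be computed deterministically with $m^{O(1)}(pn)^{O(\log n)}$ bit operations and operations in $K$, and by solving $(mn)^{O(1)}$ Frobenius systems of size $(mn)^{O(1)}$ over $K$.
\end{theorem}

If $\Gal(f/K)$ is a $p$-group, we take $T=K$. If $K$ is henselian, with any value group and residue field, we may take for $T$ any finite tame Galois extension that contains the maximal tame subextension of the splitting field. In this case $\Gal(f/T)$ is the wild ramification group.

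\subsection{An example}
Write $(a,b,c)$ for the element of $U_3$ with entries $a,b$ on the first superdiagonal and $c$ in the corner. Let $U=U_3\times U_3$, and consider the subgroup of order $p^4$
$$
H:=\{((a,b,c),(b,a,c'))\mid a,b,c,c'\in\F\}.
$$
A basis of $\Hom(H,\F)$ is given by $a$, $b$ and $\chi:=c+c'-ab$. The character $\chi$ is not a sum of characters of the two projections of $H$. For $X=((x_1,x_2,x_3),(x'_1,x'_2,x'_3))$, the polynomial
$$
F:=x_3+x'_3-x_1x'_1
$$
satisfies $F(Xh)=F(X)+\chi(h)$.

Take $A=((a_1,a_2,a_3),(a_2,a_1,a'_3))\in U(K)$. The solutions of $X=A\ph(X)$ with $x'_1=x_2$, $x'_2=x_1$ form an $H$-torsor, and on it
$$
F-F^p=a_3+a'_3-a_1a_2.
$$
Hence, the Galois group of this equation is $H$ if and only if $a_1$, $a_2$ and $a_3+a'_3-a_1a_2$ are linearly independent over $\F$ modulo $\{y-y^p\mid y\in K\}$. For groups of large nilpotency class, the correction $x_1x'_1$ becomes a polynomial of large degree in many variables, which cannot be handled by listing monomials. Lemma \ref{additive} supplies a circuit in its place.

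\subsection{Proof of the Theorem of the Galois group}
An operation in $T$ costs $m^{O(1)}$ operations in $K$, and a Frobenius system of size $k$ over $T$ is a Frobenius system of size $mk$ over $K$. Thus, we may work over $T$.

Let $(z,A)$ be a coordinate system for $H\subseteq U(\F)$, and let $\zeta\in T^d$, where $d=\dim U$. The fibre of $z$ over $\zeta$ is a coset $XH\subseteq U(K^{\rm sep})$, and $\sigma(X)=X\rho(\sigma)$ defines a homomorphism $\rho\colon\Gal(K^{\rm sep}/T)\to H$. We say that $\zeta$ is \emph{full} if $\rho$ is onto. By Lemma \ref{rewrite}, we can evaluate on the fibre any $H$-invariant polynomial of quasi-polynomial complexity, without leaving $T$.

\begin{lemma}\label{descent}
From $H$, $(z,A)$ and $\zeta$ one can compute a subgroup $H'\subseteq H$, a coordinate system for $H'$, and a full point $\zeta'\in T^d$ whose fibre is contained in that of $\zeta$. The cost is quasi-polynomial, plus at most $d+1$ Frobenius systems of size at most $d+1$.
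\end{lemma}

\begin{proof}
Let $\chi_1,\dots,\chi_k$ be a basis of $\Hom(H,\F)$, and let $F_1,\dots,F_k$ be given by Lemma \ref{additive}. The polynomial $F_i-F_i^p$ is $H$-invariant; let $a_i\in T$ be its value on the fibre. We solve the Frobenius system
$$
c_i=c_i^p,\quad 1\le i\le k,\qquad y=y^p+\sum_ia_ic_i^p.
$$
A vector $(c_i)\in\F^k$ extends to a solution if and only if $\sum c_iF_i(X)\in T$; that is, if and only if $\sum c_i\chi_i$ vanishes on the image of $\rho$. If only the zero vector extends, then $\zeta$ is full, because a proper subgroup of a $p$-group lies in the kernel of a nonzero character.

Otherwise, take a solution with $\chi:=\sum c_i\chi_i\ne0$, and put $F:=\sum c_iF_i$. Let $(z',A')$ be a coordinate system for $\ker\chi$, and choose $h\in H$ with $\chi(h)=1$. The vector of polynomials
$$
\sum_{e=0}^{p-1}\Big(1-\big(F(Xh^e)-y\big)^{p-1}\Big)\,z'(Xh^e)
$$
is $H$-invariant, for $y$ an indeterminate. Let $\zeta'\in T^d$ be its value on the fibre, for the $y$ of our solution. There we have $F(X)-y\in\F$, so that exactly one term survives, and $\zeta'=z'(Xh^e)$ for some $e$. We start again with $\ker\chi$ and $\zeta'$. This happens at most $d$ times.
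\end{proof}

\begin{lemma}\label{tensor}
Let $\zeta$ be full for $H$, and let $X$ lie in its fibre. Let $W$ be a space of tensors of bounded order over $\F$, built from the standard representations of $U$ and their duals. Suppose that an unknown $\mu_0\in W$ is such that $X\mu_0$ lies in $W\otimes T$ and is known. Then $\mu_0$ can be computed at quasi-polynomial cost.
\end{lemma}

\begin{proof}
Since $X\mu_0$ is fixed by the Galois group and $\rho$ is onto, we have $\mu_0\in W^H$. For a basis $(\mu_i)$ of $W^H$, the vectors $X\mu_i$ are $H$-invariant polynomials in $X$, and we can evaluate them on the fibre. Their values are linearly independent over $T$. Thus, linear algebra gives the coordinates of $\mu_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{galois}]
Let $L:=T[x]/(f)$. We first construct a basis $b_1,\dots,b_n$ of $L$ such that $b_i^p-b_i$ lies in the span $L_i$ of $b_{i+1},\dots,b_n$. We proceed by decreasing $i$. The fixed vectors of the $p$-th power map on $(L/L_i)\otimes K^{\rm sep}$ form a nonzero quotient of the permutation module of the roots over $\F$. The $p$-group $\Gal(f/T)$ fixes one of these vectors other than zero, which therefore lies in $L/L_i$. We find such a vector by a Frobenius system, and we lift it to $b_i$.

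The column $b$ of this basis satisfies $b=A_f\ph(b)$, with $A_f\in U_n(T)$. The coordinates of $\Lang(X)-1$ define a coordinate system for $U_n(\F)$. We apply Lemma \ref{descent} to the point given by $A_f$, and we obtain a group $P$, a coordinate system $(z,A)$ and a full point $\zeta$. Let $X$ be in the fibre, so that $X=A_f\ph(X)$.

The entries of $X^{-1}b$ are a basis of the $\F$-algebra $\mathcal B$ of the elements of $L\otimes K^{\rm sep}$ that are equal to their $p$-th power. The multiplication tensor of $L$ in the basis $b$ is obtained by applying $X$ to that of $\mathcal B$. Hence, Lemma \ref{tensor} computes the multiplication table of $\mathcal B\simeq\F^n$. Berlekamp's algorithm then gives its $n$ homomorphisms to $\F$; that is, the vectors
$$
q_\alpha:=X^{-1}b(\alpha)\in\F^n,\qquad\mbox{$\alpha$ a root of }f(x).
$$
They are a basis of $\F^n$, and we use them to number the roots.

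For $\delta\in\Gal(T/K)$, acting on $L$ through the coefficients, define $C_\delta\in\GL_n(T)$ by $b=C_\delta\,\delta(b)$. If $\sigma\in\Gal(K^{\rm sep}/K)$ extends $\delta$, then $b(\sigma\alpha)=C_\delta\,\sigma(b(\alpha))$. Therefore,
$$
q_{\sigma\alpha}=g_\sigma q_\alpha,\qquad\mbox{where }\ g_\sigma:=X^{-1}C_\delta\,\sigma(X)\in\GL_n(\F).
$$
For $\delta=1$, this shows that $P$, acting on the $q_\alpha$, is $\Gal(f/T)$.

It remains to find, for each $\delta$, one element of the coset $g_\sigma P=Pg_\sigma P$. Two copies of $(z,A)$ form a coordinate system for $P\times P\subseteq U_n\times U_n$. Since $z$ has coefficients in $\F$, the fibre of the point $(\zeta,\delta(\zeta))$ is $XP\times\sigma(X)P$. By Lemma \ref{descent} we pass to a full point, whose fibre contains some pair $(X_1,X_2)=(Xh_1,\sigma(X)h_2)$, with $h_1,h_2\in P$. The constant matrix
$$
g:=X_1^{-1}C_\delta X_2=h_1^{-1}g_\sigma h_2
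$$
satisfies $X_1gX_2^{-1}=C_\delta$, and Lemma \ref{tensor} computes it. These matrices, together with $P$, generate $\Gal(f/K)$ as a group of permutations of the $q_\alpha$. We have applied Lemmas \ref{descent} and \ref{tensor} at most $m+1$ times each, and this gives the stated cost.
\end{proof}

\end{document}
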